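\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\surp}{\mathsf{sp}}
\newcommand{\mc}{\mathsf{mc}}
\newcommand{\ed}{\mathsf{ed}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\title[Sharp stability for the least eigenvalue]{Sharp stability bounds for the least eigenvalue, with applications to max-cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an $n$-vertex graph that is $\epsilon$-far from every disjoint union of cliques has least eigenvalue
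$$\lambda_n\le -c\min\{(\epsilon n)^{1/4},\ \epsilon^{2/3}n^{1/3}\},$$
where $c>0$ is absolute and $\epsilon>0$ is arbitrary. For $\epsilon\ge n^{-1/5}$ this is optimal in both $\epsilon$ and $n$. It sharpens theorems of Zhang, Jin--Milojevi\'c--Tomon--Zhang, Yip and Xu--Zhou, and gives a corresponding Alon--Boppana-type bound for regular graphs far from Tur\'an graphs.

For max-cut we obtain the optimal bound in the whole range. If a graph with $m$ edges needs $k$ edge changes to become a disjoint union of cliques, then it has a cut of size at least
$$\frac m2+ck^{5/8}.$$
We also show that every $H$-free graph with $m$ edges has a cut of size at least $\frac m2+c_Hm^{5/8}$, improving Yip's exponent $0.614$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a graph on $n$ vertices with adjacency eigenvalues $\lambda_1\ge\dots\ge\lambda_n$. The Alon--Boppana theorem bounds $\lambda_2$ from below when $G$ is regular and sparse. No such bound holds for all dense regular graphs, since balanced complete multipartite graphs have $\lambda_2=0$. R\"aty, Sudakov and Tomon \cite{RST} conjectured that these are the only obstruction: a regular graph far from every Tur\'an graph should have $\lambda_2=\Omega(n^{1/4})$. A construction of de Caen \cite{deCaen} attains this order.

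After complementation, this is a stability question for the fact that $\lambda_n\ge-1$ holds only for disjoint unions of cliques. Let $\ed(G)$ be the least number of edge additions and deletions that turn $G$ into a disjoint union of cliques. We say that $G$ is \emph{$\epsilon$-far} from a family of graphs if reaching the family takes at least $\epsilon n^2$ such changes.

Zhang \cite{Zhang} proved that $\ed(G)\ge\epsilon n^2$ implies $-\lambda_n\ge n^{1/4-\epsilon}$ when $n$ is large in terms of $\epsilon$; see also Jin, Milojevi\'c, Tomon and Zhang \cite{JMTZ}. Yip \cite{Yip} and, independently, Xu and Zhou \cite{XZ} then settled the conjecture by proving $-\lambda_n\ge c_\epsilon n^{1/4}$. The structural theorem of \cite{XZ} gives $c_\epsilon$ of order $\epsilon^4$, again for $n$ large in terms of $\epsilon$. For polynomially small $\epsilon$, Yip showed that for each $\gamma<1/4$ there is some $\alpha>0$ such that $-\lambda_n\le n^\gamma$ implies $\ed(G)\le n^{2-\alpha}$ for large $n$. This extends a result of \cite{JMTZ} for $\gamma<1/6$.

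What is the correct dependence on $\epsilon$? As observed in \cite{JMTZ}, disjoint copies of de Caen's graph show that one cannot hope for more than $-\lambda_n=\Omega((\epsilon n)^{1/4})$. Our main theorem attains this bound.

\begin{theorem}\label{thm:main}
Every graph $G$ on $n$ vertices with least eigenvalue $-\lambda$ satisfies
$$\ed(G)=O\big(\lambda^4n+(\lambda n)^{3/2}\big).$$
Equivalently, there is an absolute constant $c>0$ such that, for every $\epsilon>0$, a graph that is $\epsilon$-far from a disjoint union of cliques has
$$\lambda_n\le-c\min\{(\epsilon n)^{1/4},\ \epsilon^{2/3}n^{1/3}\}.$$
\end{theorem}

The minimum equals $(\epsilon n)^{1/4}$ whenever $\epsilon\ge n^{-1/5}$, so the theorem is sharp up to the constant from $\epsilon=n^{-1/5}$ to constant $\epsilon$. In the notation above, it gives $\ed(G)=O(n^{2-\alpha})$ with the optimal value $\alpha=1-4\gamma$ for all $1/5\le\gamma\le1/4$. For the second eigenvalue we obtain the following.

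\begin{corollary}\label{cor:AB}
There is an absolute constant $c>0$ such that every regular graph on $n$ vertices that is $\epsilon$-far from all Tur\'an graphs (including the empty and complete graphs) satisfies
$$1+\lambda_2\ge c\min\{(\epsilon n)^{1/4},\ \epsilon^{2/3}n^{1/3}\}.$$
\end{corollary}

We turn to max-cut. If $G$ has $m$ edges and its largest cut has $\mc(G)$ edges, its \emph{surplus} is $\surp(G)=\mc(G)-m/2$. One always has $\surp(G)\le-\lambda_nn/4$. For graphs that are $\epsilon$-far from a disjoint union of cliques, with $\epsilon$ fixed, Zhang \cite{Zhang} proved $\surp(G)\ge n^{1.01}$. Janzer, Tomon and Yip \cite{JTY} raised this to $n^{5/4-o(1)}$, and Yip \cite{Yip} to $c_\epsilon n^{5/4}$; see also \cite{XZ}. We prove a bound that does not involve $n$ at all.

\begin{theorem}\label{thm:surplus}
There is an absolute constant $c>0$ such that every graph $G$ satisfies
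$$\surp(G)\ge c\cdot\ed(G)^{5/8}.$$
\end{theorem}

This is sharp up to the constant for every order of magnitude of $\ed(G)$. In particular, $\epsilon$-far graphs have surplus $\Omega(\epsilon^{5/8}n^{5/4})$, with no restriction on $\epsilon$.

Both theorems rest on a method for finding nearly complete subgraphs, which works at any sparsity. The \emph{edge density} of a vertex set $C$ is $2e(C)/|C|^2$.

\begin{theorem}\label{thm:dense}
For every $\beta>0$ there is $c>0$ such that the following holds. Let $G$ have $m\ge1$ edges, average degree $d$ and least eigenvalue $-\lambda$.
\begin{enumerate}
\item If $\lambda\le cd^{1/4}$, then some set of at least $cd/\lambda$ vertices has edge density at least $1-\beta$.
\item If $\surp(G)\le cm^{5/8}$, then some set of at least $cm/\surp(G)$ vertices has edge density at least $1-\beta$.
\end{enumerate}
\end{theorem}

In part (1), both the exponent $1/4$ and the size $d/\lambda$ are best possible. For comparison, \cite{JMTZ} finds a clique of size $d^{1-4\gamma}$ when $\lambda\le d^\gamma$ with $\gamma<1/10$. Part (2) with $\beta=1/r$ and Tur\'an's theorem give the next statement.

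\begin{corollary}\label{cor:Kr}
For every $r$ there is $c_r>0$ such that every $K_r$-free graph with $m$ edges has $\surp(G)\ge c_rm^{5/8}$.
\end{corollary}

Alon, Bollob\'as, Krivelevich and Sudakov \cite{ABKS} conjectured that the exponent can be taken larger than $3/4$, and this remains open. The earlier exponents valid for all $r$ were $0.5001$ \cite{Zhang}, $0.51$ \cite{JMTZ}, $0.55-o(1)$ \cite{JTY} and $0.614-o(1)$ \cite{Yip}. Yip notes that his argument can be optimized to $0.616$, and that $5/8$ is a barrier for it.

Theorem~\ref{thm:main} is also sharp when $\lambda\ge3$ is bounded. Between this case and $\lambda=n^{1/5}$, our upper bound and the examples differ by a factor of at most $\sqrt\lambda$, and we have not closed this gap.

\begin{problem}
Does every graph with least eigenvalue $-\lambda$ satisfy $\ed(G)=O(\lambda^4n+\lambda n^{3/2})$?
\end{problem}

Section~\ref{sec:overview} states three lemmas and deduces Theorem~\ref{thm:main} from them. The first lemma is proved in Sections~\ref{sec:symmetry} and~\ref{sec:rounding}, and the other two in Section~\ref{sec:cores}. Section~\ref{sec:surplus} treats the surplus. Section~\ref{sec:examples} proves Corollary~\ref{cor:AB} and gives the examples.

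\section{Notation and proof overview}\label{sec:overview}

We write $A$ for the adjacency matrix of $G=(V,E)$, $N(y)$ for the neighborhood of $y$, and $e(X)$ for the number of edges inside $X$. The notation $a\lesssim b$ means $a=O(b)$, and implied constants are absolute unless indicated. For vectors, matrices and tensors, $\norm{\cdot}$ is the Euclidean (Frobenius) norm. A \emph{contraction} is a linear map of operator norm at most $1$. The entrywise product is denoted by $\circ$.

\begin{definition}
A \emph{$\delta$-model} of $G$ is a positive definite matrix $M$ indexed by $V$ such that $M_{ii}\ge1$ for all $i$, $M_{ij}\in[1,1+\delta]$ for $ij\in E$, and $M_{ij}=0$ otherwise.
\end{definition}

A $0$-model has the form $A+D$ with $D$ diagonal. We write $D_i$ for $D_{ii}$ and $D(X)=\sum_{i\in X}D_i$. If $G$ has an edge and least eigenvalue $-\lambda$, then $\lambda\ge1$ and $A+2\lambda I$ is a $0$-model. Positive $\delta$ is needed only for the surplus. Principal submatrices of a $\delta$-model are $\delta$-models of induced subgraphs.

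Given a $\delta$-model $M$, let $u_i$ be the columns of $M^{1/2}$, so that $\ip{u_i}{u_j}=M_{ij}$. For all $c_i\ge0$ we have
\begin{equation}\label{eq:weights}
\Big\lVert\sum_ic_iu_i\Big\rVert^2\le(1+\delta)\Big(\sum_ic_i\Big)^2+\sum_iM_{ii}c_i^2.
\end{equation}
Suppose that $\delta\le0.1$, $v\ne0$ and $Y\subseteq V$. Then
\begin{equation}\label{eq:cap}
\ip{u_i}{v}\ge1.2\norm v\ \text{ for all }i\in Y\qquad\Longrightarrow\qquad\sum_{i\in Y}\frac1{M_{ii}}\le3.
\end{equation}
Indeed, if $z$ is the sum on the right, then \eqref{eq:weights} with $c_i=1/M_{ii}$ on $Y$ gives $1.44z^2\le1.1z^2+z$.

Our main lemma finds nearly complete subgraphs that account for a constant fraction of the number of edges.

\begin{lemma}\label{lem:lines}
For every $\beta\in(0,1)$ there is $\delta=\delta(\beta)\in(0,0.1]$ such that the following holds. Let $G$ have $m\ge1$ edges, and let $M$ be a $\delta$-model of $G$ with diagonal entries at most $\Lambda$. Suppose that
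$$m\ge\delta^{-2}\Lambda^3\tr M.$$
Then there is a finite set $\cT\subset[m/(4\tr M),\infty)$, any two elements of which differ by a factor of at least $1+\delta$, and there are families $\cL_T$ of vertex sets, $T\in\cT$, such that:
\begin{enumerate}
\item each $C\in\cL_T$ has $T/2\le|C|\le2T$ and edge density at least $1-\beta$;
\item distinct $C,C'\in\cL_T$ satisfy $\sum_{i\in C\cap C'}1/M_{ii}\le3$;
\item $\sum_{T\in\cT}|\cL_T|T^2\ge m/1000$.
\end{enumerate}
\end{lemma}

As in \cite{Zhang}, the starting point is the identity $A\circ A=A$. The arguments of \cite{Zhang,JMTZ,Yip,XZ} turn it into recursions for sums of large eigenvalues. We use it instead to show that the tensors $\sum_iu_i^{\otimes k}$ define an almost associative multiplication, and we extract approximate idempotents of this multiplication. They are close to indicators of cliques.

To bound $\ed(G)$, we remove large near-cliques and merge them into clusters, following the general plan of \cite{JMTZ}. Fix $\alpha=10^{-3}$.

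\begin{definition}
Let $A+D$ be a $0$-model of $G$, and let $S=\tr D$. A nonempty set $X\subseteq V$, with $\Lambda_X=\max_{x\in X}D_x$, is a \emph{core} if
\begin{enumerate}
\item[(i)] $|X\setminus N(x)|\le\alpha|X|$ for all $x\in X$, and
\item[(ii)] $\Lambda_X^2\le\alpha D(X)/\sqrt S$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:remove}
Let $A+D$ be a $0$-model of $G$ with trace $S$. There is a set $W\subseteq V$ containing no core such that $\ed(G)\lesssim e(W)+S^{3/2}$.
\end{lemma}

\begin{lemma}\label{lem:corefree}
Let $\delta_0=\delta(\alpha/16)$. Let $A+D$ be a $0$-model of $G$ with trace $S$, and let $W\subseteq V$ contain no core. If $G[W]$ has a $\delta_0$-model $M$ with $M_{ii}\le\min\{\Lambda,D_i\}$ for all $i\in W$, then
$$e(W)\lesssim\Lambda^3\tr M+S^{3/2}.$$
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $G$ has an edge. Take $D=2\lambda I$, so that $S=2\lambda n$, and let $W$ be given by Lemma~\ref{lem:remove}. Apply Lemma~\ref{lem:corefree} to the restriction of $A+D$ to $W$, with $\Lambda=2\lambda$. This gives $\ed(G)\lesssim\lambda^4n+(\lambda n)^{3/2}$.
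\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}(1)]
If $c$ is small enough, Lemma~\ref{lem:lines} applies to $A+2\lambda I$. Each set it produces has at least $m/(16\lambda n)=d/(32\lambda)$ vertices.
\end{proof}

\section{The key symmetry}\label{sec:symmetry}

For motivation, suppose that $M$ is block diagonal with all-ones blocks $C$. Then $u_i=e_C$ for $i\in C$, where the $e_C$ are orthonormal, and $\sum_iu_i^{\otimes k}=\sum_C|C|e_C^{\otimes k}$. Applying the isometry $e_C\mapsto e_C\otimes e_C$ to any one factor of this tensor gives the next one. The isometry also preserves the eigenvalue $|C|$. We recover approximate forms of both properties from $M\circ M\approx M$.

Let $M$ be positive definite, let $u_i\in H=\RR^n$ be the columns of $M^{1/2}$, and put
$$\tau_k=\sum_iu_i^{\otimes k}.$$
These tensors are symmetric, $\tau_2=M$, and $\norm{\tau_k}^2=\sum_{i,j}M_{ij}^k$. We view $\tau_3$ as a map $H\to H\otimes H$ and $\tau_4$ as an operator on $H\otimes H$. Define
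$$K=(\tau_3^\top\tau_3)^{1/2},\qquad\Delta=\tau_3K^{-1}.$$
The next proof shows that $K$ is invertible. Thus $\Delta$ is an isometry whose range consists of symmetric tensors. As tensors of order four,
\begin{equation}\label{eq:delta}
\Delta K\Delta^\top=(\Delta\otimes I\otimes I)\tau_3=(I\otimes I\otimes\Delta)\tau_3.
\end{equation}

\begin{lemma}\label{lem:polar}
Both $\norm{K-M}$ and $\norm{\tau_4-\Delta K\Delta^\top}$ are at most $\sqrt2\,\norm{M\circ M-M}$.
\end{lemma}

\begin{proof}
Write $|Z|=(Z^\top Z)^{1/2}$. We use the inequality $\norm{|Z|-|Z'|}\le\sqrt2\norm{Z-Z'}$ of Araki and Yamagami \cite{AY}.

The matrix $N=M\circ M$ is positive definite by the Schur product theorem. Let $\Phi$ have columns $u_i\otimes u_i$. Since $\Phi^\top\Phi=N$, we have $\Phi=UN^{1/2}$ for an isometry $U$. With $B=N^{1/2}M^{1/2}$, which is invertible,
$$\tau_3=UB,\qquad K=|B|,\qquad\tau_4=UNU^\top,\qquad\Delta K\Delta^\top=U|B^\top|U^\top.$$
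If $Nx=ax$ and $My=by$, then $x^\top By=\sqrt{ab}\,x^\top y$, and $\sqrt{ab}$ lies between $a$ and $b$. Summing squares over orthonormal eigenbases shows that $\norm{B-M}$ and $\norm{B-N}$ are at most $\norm{N-M}$. Apply the Araki--Yamagami inequality to the pairs $B,M$ and $B^\top,N$.
\end{proof}

Let $(f_a)$ be an orthonormal eigenbasis of $K$ with eigenvalues $k_a$, and let $t_{abc}$ be the coordinates of $\tau_3$ in this basis. Then $\sum_{b,c}t_{abc}^2=k_a^2$. The next lemma says that $\tau_3$ hardly couples different eigenvalues. The operator inequality in its proof is modelled on the operator form of strong subadditivity due to Lin, Kim and Hsieh \cite{LKH}.

\begin{lemma}\label{lem:scales}
If $\norm{\tau_4-\Delta K\Delta^\top}\le\eta\norm{\tau_3}$ with $\eta\le1$, then
$$\sum_{a,b,c}t_{abc}^2\left(\frac{k_a^2-k_b^2}{k_a^2+k_b^2}\right)^2\le72\sqrt\eta\,\norm{\tau_3}^2.$$
\end{lemma}

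\begin{proof}
Write $\tau=\tau_3$. Maps defined on $H\otimes H$ act on the first two factors of $\tau$. Consider the isometries $\Delta_1=\Delta\otimes I$ and $\Delta_2=I\otimes\Delta$, and the contraction $X=\Delta_2^\top\Delta_1$. By \eqref{eq:delta} and the symmetry of $\tau$ and $\tau_4$, both $\Delta_1\tau$ and $\Delta_2\tau$ are within $\eta\norm\tau$ of $\tau_4$. Hence
\begin{equation}\label{eq:fixed}
\norm{X\tau-\tau}=\norm{\Delta_2^\top(\Delta_1\tau-\Delta_2\tau)}\le2\eta\norm\tau.
\end{equation}

Let $Q=K\otimes K^{-1}$. In coordinates,
$$X_{cd,ab}=\frac1{k_ak_d}\sum_et_{ace}t_{bde},\qquad(XQ)_{cd,ab}=\frac1{k_bk_d}\sum_et_{ace}t_{bde}.$$
Thus $XQ$ is symmetric, that is, $XQ=QX^\top$. It follows that $XQ^2X^\top=QX^\top XQ\preceq Q^2$, and so $X(I+Q^2)X^\top\preceq I+Q^2$. With $\Theta=(I+Q^2)^{-1}$, this says that $\Theta^{1/2}X\Theta^{-1/2}$ is a contraction. Therefore
$$0\preceq P:=\Theta-X^\top\Theta X\preceq I.$$
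By \eqref{eq:fixed},
$$\norm{P\tau}^2\le\ip\tau{P\tau}=\ip{\tau-X\tau}{\Theta(\tau+X\tau)}\le4\eta\norm\tau^2.$$
Put $\zeta=\Theta\tau$. Then $\zeta-X^\top\zeta=P\tau+X^\top\Theta(X\tau-\tau)$ has norm at most $4\sqrt\eta\norm\tau$, and hence
$$\rho^2:=\norm{\Delta_1\zeta-\Delta_2\zeta}^2=2\ip\zeta{\zeta-X^\top\zeta}\le8\sqrt\eta\norm\tau^2.$$

Let $\pi_{ij}$ exchange factors $i$ and $j$. The tensor $z=\Delta_1\zeta$ is fixed by $\pi_{12}$, and $\Delta_2\zeta$ is fixed by $\pi_{23}$, so $\norm{\pi_{23}z-z}\le2\rho$. Since $\pi_{13}=\pi_{12}\pi_{23}\pi_{12}$, also $\norm{\pi_{13}z-z}\le2\rho$. Finally $\pi_{13}\Delta_1=\Delta_2\pi_{12}$, which gives
$$\norm{\pi_{12}\zeta-\zeta}=\norm{\pi_{13}z-\Delta_2\zeta}\le3\rho.$$
As $\zeta_{abc}=t_{abc}k_b^2/(k_a^2+k_b^2)$, the square of the left side is the sum in the lemma.
\end{proof}

\section{From tensors to near-cliques}\label{sec:rounding}

We first treat a single scale. The exact link between associative multiplications and orthogonal decompositions of symmetric tensors is known \cite{CPV,BDHR}. We need an approximate version whose error does not depend on the dimension.

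\begin{lemma}\label{lem:round}
Let $\gamma>0$ be sufficiently small and let $T>0$. Let $v_1,\dots,v_n\in\RR^R$, and put $\sigma_k=\sum_iv_i^{\otimes k}$. Suppose that
\begin{enumerate}
\item[(a)] $\sigma_2\preceq(1+\gamma)TI$;
\item[(b)] $\norm{\sigma_3f}\le T\norm f$ for all $f\in\RR^R$;
\item[(c)] $\norm{\sigma_3}^2\ge(1-10\gamma)RT^2$;
\item[(d)] $\norm{\sigma_4}^2\le(1+10\gamma)RT^2$.
\end{enumerate}
Then there are at least $R/400$ unit vectors $f$, with pairwise inner products at most $0.1$ in absolute value, each satisfying $\sum_i\ip f{v_i}^3\ge(1-\sqrt\gamma)T$.
\end{lemma}

\begin{proof}
Let $g=\sigma_3/T$, which is a contraction $\RR^R\to\RR^R\otimes\RR^R$. Define symmetric matrices $L_a$ by $(L_a)_{bc}=g_{abc}$. By (b) and (c),
\begin{equation}\label{eq:L}
\sum_aL_a^2=g^\top g\preceq I,\qquad\tr\Big(I-\sum_aL_a^2\Big)\le10\gamma R.
\end{equation}

\textbf{Step 1: the matrices $L_a$ almost commute.} By Cauchy--Schwarz, (a) and (c),
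$$\ip{\sigma_4}{gg^\top}=\sum_i\norm{g^\top(v_i\otimes v_i)}^2\ge\frac{\ip g{\sigma_3}^2}{\tr\sigma_2}\ge(1-O(\gamma))RT.$$
Together with $\norm{gg^\top}^2\le R$ and (d), this gives $\norm{gg^\top-\sigma_4/T}^2=O(\gamma)R$. Now $(L_aL_b)_{cd}=(gg^\top)_{ac,bd}$ and $\sigma_4$ is symmetric. Therefore
\begin{equation}\label{eq:commute}
\sum_{a,b}\norm{L_aL_b-L_bL_a}^2=O(\gamma)R.
\end{equation}

\textbf{Step 2: moments of products.} For $x,y\in[n]$, let $\xi_{xy}=g^\top(v_x\otimes v_y)$. Its coordinates are $v_x^\top L_av_y$. Let $\Psi(Y)=\sum_aL_aYL_a$. This map is a contraction for the Frobenius norm, since
$$\ip{Y'}{\Psi(Y)}=\sum_a\ip{L_aY'}{YL_a}\le\norm{Y'}\norm Y$$
by \eqref{eq:L} and Cauchy--Schwarz. As $\norm{\xi_{xy}}^2=\ip{v_xv_x^\top}{\Psi(v_yv_y^\top)}$, we obtain
$$\sum_{x,y}\norm{\xi_{xy}}^2=\ip{\sigma_2}{\Psi(\sigma_2)}\le\norm{\sigma_2}^2,\qquad\sum_{x,y}\norm{\xi_{xy}}^4=\ip{\sigma_4}{(\Psi\otimes\Psi)\sigma_4}\le\norm{\sigma_4}^2.$$
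Using (a), (d) and Cauchy--Schwarz,
\begin{equation}\label{eq:upper}
\sum_{x,y}\norm{\xi_{xy}}^k\le(1+O(\gamma))RT^2\qquad(k=2,3,4).
\end{equation}

Next we bound a third moment from below. Summing over $x$ and over $y$ produces two copies of $\sigma_3=Tg$, so
\begin{align*}
\sum_{x,y}\ip g{\xi_{xy}^{\otimes3}}&=T^2\sum g_{abc}\,g_{pqr}\,g_{p'q'r'}\,g_{app'}\,g_{bqq'}\,g_{crr'}\\
&=T^2\sum_{q,a,r'}\tr(L_qL_aL_{r'}L_qL_aL_{r'}),
\end{align*}
where the middle sum is over all nine indices. Put $Z_{abc}=L_aL_bL_c$, and recall that $\tr(Z^2)=\norm Z^2-\frac12\norm{Z-Z^\top}^2$. Three exchanges of adjacent factors turn $Z_{abc}$ into its transpose. Hence \eqref{eq:L} and \eqref{eq:commute} give $\sum\norm{Z_{abc}-Z_{abc}^\top}^2=O(\gamma)R$.

If $0\preceq Y\preceq I$, then \eqref{eq:L} gives $0\preceq\Psi(Y)\preceq I$ and $\tr\Psi(Y)=\tr(Y\Psi(I))\ge\tr Y-10\gamma R$. Thus $\sum\norm{Z_{abc}}^2=\tr\Psi^3(I)\ge(1-30\gamma)R$. We conclude that
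\begin{equation}\label{eq:lower}
\sum_{x,y}\ip g{\xi_{xy}^{\otimes3}}\ge(1-O(\gamma))RT^2.
\end{equation}

\textbf{Step 3: choosing the vectors.} Every vector $\xi$ satisfies $\ip g{\xi^{\otimes3}}\le\norm\xi^3$. Call $(x,y)$ \emph{good} if $\xi_{xy}\ne0$ and $\ip g{\xi_{xy}^{\otimes3}}\ge(1-\sqrt\gamma)\norm{\xi_{xy}}^3$. By \eqref{eq:upper} and \eqref{eq:lower}, the other pairs contribute $O(\sqrt\gamma)RT^2$ to $\sum\norm{\xi_{xy}}^3$. The good pairs therefore contribute $(1-O(\sqrt\gamma))RT^2$. By Cauchy--Schwarz and the case $k=4$ of \eqref{eq:upper},
$$\sum_{(x,y)\text{ good}}\norm{\xi_{xy}}^2\ge\tfrac12RT^2.$$
On the other hand, for a unit vector $f$, the matrix $L_f=\sum_af(a)L_a$ has $\norm{L_f}\le1$, so
$$\sum_{x,y}\ip f{\xi_{xy}}^2=\tr(\sigma_2L_f\sigma_2L_f)\le2T^2.$$
Among the unit vectors $\xi_{xy}/\norm{\xi_{xy}}$ with $(x,y)$ good, take a maximal family with pairwise inner products at most $0.1$ in absolute value. Each good pair has $\ip f{\xi_{xy}}^2\ge\norm{\xi_{xy}}^2/100$ for some $f$ in the family. The last two displays show that the family has at least $R/400$ members. Each member satisfies $\sum_i\ip f{v_i}^3=T\ip g{f^{\otimes3}}\ge(1-\sqrt\gamma)T$.
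\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lines}]
Choose $\gamma$ small in terms of $\beta$, and then $\delta\le\gamma/2$ small in terms of $\gamma$. We use the notation of Section~\ref{sec:symmetry}. We have $\norm K^2=\norm{\tau_3}^2\ge2m$ and
$$\norm{M\circ M-M}^2\le8\delta^2m+\Lambda^3\tr M\le9\delta^2m.$$
By Lemma~\ref{lem:polar}, both $\norm{K-M}$ and $\norm{\tau_4-\Delta K\Delta^\top}$ are at most $3\delta\norm{\tau_3}$.

\textbf{Step 1: separating the scales.} Choose $\theta\in[0,1)$ uniformly at random. Partition $(0,\infty)$ into windows $(T/(1+\gamma),T]$, where $T=(1+\gamma)^{j+\theta}$ and $j\in\mathbb Z$. Put $\ell=\log(1+\gamma)$. Two eigenvalues $k_a,k_b$ fall in different windows with probability
$$\min\Big\{1,\frac{|\log(k_a/k_b)|}\ell\Big\}\le\frac{\tanh|\log(k_a/k_b)|}{\tanh\ell}=\frac1{\tanh\ell}\cdot\frac{|k_a^2-k_b^2|}{k_a^2+k_b^2}.$$
By Lemma~\ref{lem:scales} and Cauchy--Schwarz, we can fix $\theta$ so that the triples $a,b,c$ not lying in a single window contribute $O(\delta^{1/4}/\gamma)\norm{\tau_3}^2$ to $\sum t_{abc}^2$.

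Let $H_T$ be the spectral subspace of $K$ for the window ending at $T$, and let $\Pi_T$ be the projection onto it. Put
$$\mu_T=\norm{\Pi_TK}^2=\norm{(\Pi_T\otimes I\otimes I)\tau_3}^2,$$
$$\mathrm{err}_T=\big(\mu_T-\norm{\Pi_T^{\otimes3}\tau_3}^2\big)+\norm{\Pi_T(K-M)}^2+\norm{(\Pi_T\otimes I^{\otimes3})(\tau_4-\Delta K\Delta^\top)}^2.$$
All three terms of $\mathrm{err}_T$ are nonnegative. We have $\sum_T\mu_T=\norm{\tau_3}^2$ and, for small $\delta$, $\sum_T\mathrm{err}_T\le\gamma^3\norm{\tau_3}^2/4$.

Let $T_0=m/(4\tr M)$, and let $K_0$ be the part of $K$ with eigenvalues below $T_0$. Then
$$\norm{K_0}^2=\ip{K_0}K\le T_0\tr M+\norm K\norm{K-M}\le\tfrac14\norm{\tau_3}^2.$$
Let $\cT$ consist of those $T\ge T_0$ with $\mu_T>0$ and $\mathrm{err}_T\le\gamma^3\mu_T$. The preceding bounds give
\begin{equation}\label{eq:mass}
\sum_{T\in\cT}\mu_T\ge\tfrac12\norm{\tau_3}^2\ge m.
\end{equation}

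\textbf{Step 2: applying Lemma~\ref{lem:round}.} Fix $T\in\cT$ and let $R_0=\dim H_T$, so that $R_0T^2/(1+\gamma)^2\le\mu_T\le R_0T^2$. Since $K\preceq TI$ on $H_T$ and $\norm{\Pi_T(K-M)}^2\le\gamma^3R_0T^2$, the compression of $M$ to $H_T$ has at most $\gamma R_0$ eigenvalues above $(1+\gamma)T$. Let $H'\subseteq H_T$ be spanned by its remaining eigenvectors, and let $R=\dim H'\ge(1-\gamma)R_0$. Let $v_i$ be the projection of $u_i$ onto $H'$.

Condition (a) holds by construction. Condition (b) holds because $\norm{\tau_3f}=\norm{Kf}\le T\norm f$ on $H_T$. For the same reason, removing one dimension of $H_T$ from one factor of $\tau_3$ lowers the squared norm by at most $T^2$. Hence $\norm{\sigma_3}^2\ge(1-\gamma^3)\mu_T-3\gamma R_0T^2$, which gives (c). By \eqref{eq:delta}, the tensor $(\Pi_T\otimes I^{\otimes3})(\Delta K\Delta^\top)$ has norm $\sqrt{\mu_T}$. Hence $\norm{\sigma_4}\le(1+\gamma^{3/2})\sqrt{\mu_T}$, which gives (d). Lemma~\ref{lem:round} now supplies at least $R/400\ge\mu_T/(1000T^2)$ unit vectors in $H'$.

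\textbf{Step 3: from vectors to sets.} Let $f$ be one of these vectors, and put $\phi_i=\ip f{u_i}=\ip f{v_i}$. Then
$$\sum_i\phi_i^2\le(1+\gamma)T,\qquad\sum_i\phi_i^3\ge(1-\sqrt\gamma)T,\qquad\phi_i^2\le\Lambda.$$
Also $T\ge T_0\ge\Lambda^3/(4\delta^2)\ge\Lambda^2/\gamma^2$. By \eqref{eq:weights},
$$\sum_{\phi_i>1}\phi_i^3\le\Big\lVert\sum_{\phi_i>1}\phi_i^2u_i\Big\rVert\le(1+\delta)\sum_{\phi_i>1}\phi_i^2+\Lambda\sqrt{2T}.$$
Thus $\sum_i\phi_i^2(\phi_i-1)_+=O(\gamma)T$. Combining this with the bounds on the second and third moments gives
$$\sum_i\phi_i^2|\phi_i-1|=O(\sqrt\gamma)T,\qquad\sum_i\phi_i^2=(1+O(\sqrt\gamma))T.$$
The set $C=\{i:|\phi_i-1|\le\gamma^{1/4}\}$ therefore has $(1+O(\gamma^{1/4}))T$ elements. Moreover,
$$(1-\gamma^{1/4})^2|C|^2\le\Big\lVert\sum_{i\in C}u_i\Big\rVert^2\le2(1+\delta)e(C)+\Lambda|C|,$$
so $C$ has edge density $1-O(\gamma^{1/4})$. Let $\cL_T$ consist of these sets. This proves (1).

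If $C,C'$ come from distinct vectors $f,f'$, then each $i\in C\cap C'$ satisfies $\ip{u_i}{f+f'}\ge2(1-\gamma^{1/4})$, while $\norm{f+f'}^2\le2.2$. So (2) follows from \eqref{eq:cap}. In particular $|C\cap C'|\le3\Lambda<T/2$, so $C\ne C'$. Hence $|\cL_T|T^2\ge\mu_T/1000$, and (3) follows from \eqref{eq:mass}.
\end{proof}

\section{Translating near-cliques into edit distance}\label{sec:cores}

Throughout this section $A+D$ is a $0$-model with trace $S\ge n$. We begin with sets that contain no core.

\begin{proof}[Proof of Lemma~\ref{lem:corefree}]
Let $m=e(W)$. We may assume that $m\ge\delta_0^{-2}\Lambda^3\tr M$ and $m\ge256S^{3/2}$. Apply Lemma~\ref{lem:lines} to $G[W]$ with $\beta=\alpha/16$. Since $\tr M\le S$, every $T\in\cT$ is at least $64\sqrt S$. Put
$$V_T=\{y:D_y\ge\alpha T/(32\sqrt S)\}.$$

We claim that each $C\in\cL_T$ has at least $T/16$ vertices in $V_T$. At least half of the vertices $x\in C$ satisfy $|C\setminus N(x)|\le\alpha|C|/8$. List them as $x_1,x_2,\dots$ in increasing order of $D_x$. Let $p=\lceil|C|/8\rceil\ge T/16$. As $|C|\ge32$, the list has at least $3p$ entries. For $p\le j\le2p$, the set $\{x_1,\dots,x_j\}$ satisfies condition (i) for a core, so it violates (ii). With $s_j=D_{x_1}+\dots+D_{x_j}$ and $\kappa=\alpha/\sqrt S$, this means $D_{x_j}>\sqrt{\kappa s_j}$. Hence
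$$\sqrt{s_j}-\sqrt{s_{j-1}}\ge\frac{D_{x_j}}{2\sqrt{s_j}}\ge\frac{\sqrt\kappa}2.$$
Summing gives $\sqrt{s_{2p}}\ge p\sqrt\kappa/2$, so $D_{x_{2p}}\ge\kappa p/2$. Thus $x_{2p+1},\dots,x_{3p}\in V_T$, proving the claim.

Let $\ell=|\cL_T|$, and let $h_y$ count the members of $\cL_T$ containing $y$. Lemma~\ref{lem:lines}(2) gives $\sum_yh_y(h_y-1)/D_y\le3\ell^2$. By Cauchy--Schwarz, $\sum_y(h_y-1)_+\le2\ell\sqrt S$. Therefore
$$\frac{\ell T}{16}\le\sum_{y\in V_T}h_y\le|V_T|+2\ell\sqrt S,$$
and so $\ell T\le32|V_T|$. Since the elements of $\cT$ grow geometrically,
$$\frac m{1000}\le32\sum_{T\in\cT}T|V_T|=32\sum_y\ \sum_{\substack{T\in\cT\\T\le32D_y\sqrt S/\alpha}}T\lesssim\sum_yD_y\sqrt S=S^{3/2}.\qedhere$$
\end{proof}

For the rest of the section, let $M=A+D$, with Gram vectors $u_y$. Let $X$ be a core. Using $D(X)\le S$ and $D(X)\le\Lambda_X|X|$ in (ii) gives $\Lambda_X^2\le\alpha\sqrt S$ and $\Lambda_X\le\alpha|X|/\sqrt S$. Hence
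\begin{equation}\label{eq:cube}
\Lambda_X^3\le\alpha^2|X|.
\end{equation}
Let $e_X=|X|^{-1}\sum_{x\in X}u_x$. By (i) and \eqref{eq:cube}, the numbers $\ip{u_x}{e_X}$ for $x\in X$, and their average $\norm{e_X}^2$, lie in $[1-\alpha,1+\alpha]$. For $y\in V$, write
$$u_y=q_y\frac{e_X}{\norm{e_X}}+w_y,\qquad w_y\perp e_X.$$
Then $|q_x-1|\le2\alpha$ for $x\in X$, and $\sum_{x\in X}w_x=0$. Finally, put
$$r(y,X)=\min\{|X\cap N(y)|,\ |X\setminus N(y)|\}.$$
The next lemma uses Schur products in the spirit of \cite{BRST,JMTZ}.

\begin{lemma}\label{lem:core}
Let $X$ be a core.
\begin{enumerate}
\item Every vector $v$ satisfies $\sum_{x\in X}\ip v{w_x}^2\le3\Lambda_X^2\norm v^2$.
\item Every vertex $y$ satisfies $r(y,X)\le15\Lambda_X^2D_y$.
\item If $X'$ is a core disjoint from $X$, then $\ip{e_X}{e_{X'}}\le0.01$ or $\ip{e_X}{e_{X'}}\ge0.99$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $P$ be the Gram matrix of $(w_x)_{x\in X}$, and let $\rho$ be its largest eigenvalue. We may assume $\rho>0$. A corresponding unit eigenvector $z$ has coordinate sum zero. The restriction of $M$ to $X$ is $M_X=qq^\top+P$. By the Schur product theorem and $A\circ A=A$,
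$$2(qq^\top)\circ P\preceq M_X\circ M_X\preceq qq^\top+P+\Lambda_X^2I.$$
Test this on $c_x=z_x/q_x$, which satisfies $\ip cq=0$ and $\norm c^2\le3/2$. We obtain $2\rho\le\frac32(\rho+\Lambda_X^2)$, so $\rho\le3\Lambda_X^2$.

(2) We have $\ip{u_y}{w_x}=M_{xy}-q_xq_y$. If $q_y\le1/2$, this is at least $0.49$ for each neighbor $x\in X$ of $y$. If $q_y>1/2$, it is at most $-0.49$ for each non-neighbor $x\in X\setminus\{y\}$. Apply (1) with $v=u_y$.

(3) By symmetry, assume $\Lambda_{X'}\le\Lambda_X$. By (2) and \eqref{eq:cube}, for each $y\in X'$ the number $\ip{u_y}{e_X}=|N(y)\cap X|/|X|$ is within $\alpha$ of $0$ or $1$. Apply (1) and \eqref{eq:cube} to $X'$, with $v=e_X$. Some $y\in X'$ then satisfies
$$\left|\ip{u_y}{e_X}-\frac{\ip{u_y}{e_{X'}}}{\norm{e_{X'}}^2}\ip{e_{X'}}{e_X}\right|\le2\alpha.$$
The fraction is within $3\alpha$ of $1$, and $\ip{e_{X'}}{e_X}\in[0,1]$. So $\ip{e_{X'}}{e_X}$ is within $6\alpha$ of $0$ or $1$.
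\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:remove}]
Fix a maximal family of pairwise disjoint cores. Let $U$ be their union and $W=V\setminus U$, so that $W$ contains no core. Below, $X$ and $X'$ range over this family. By (ii), $\sum_X\Lambda_X^2\le\sqrt S$. Writing $r_y=\sum_Xr(y,X)$, Lemma~\ref{lem:core}(2) gives
\begin{equation}\label{eq:r}
\sum_{y\in V}r_y\lesssim S^{3/2}.
\end{equation}
Call $X$ and $X'$ \emph{equivalent} if $\ip{e_X}{e_{X'}}\ge0.99$. In that case $\norm{e_X-e_{X'}}\le0.15$. Otherwise Lemma~\ref{lem:core}(3) gives $\norm{e_X-e_{X'}}\ge1.4$ and $\norm{e_X+e_{X'}}\le1.5$. So this is an equivalence relation. Let $U_1,\dots,U_p$ be the unions of the cores in each class, and set $U_0=\emptyset$.

Say that $y$ is \emph{full} on $X$ if $|N(y)\cap X|\ge0.9|X|$, and \emph{empty} on $X$ if $|N(y)\cap X|\le0.1|X|$. Every vertex of $X$ is full on $X$. Thus $\ip{u_y}{e_X}\ge0.9$ in the first case and $\ip{u_y}{e_X}\le0.1$ in the second. Let $F_y$ and $E_y$ be the unions of the cores on which $y$ is full and empty, respectively. Then
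\begin{equation}\label{eq:FE}
|(N(y)\cap U)\triangle F_y|\le10r_y,\qquad|U\setminus(F_y\cup E_y)|\le10r_y.
\end{equation}

Say that $y$ \emph{conflicts} with an ordered pair $(X,X')$ of distinct cores if $y$ is full on $X$ and one of the following holds: the cores are equivalent and $y$ is empty on $X'$, or they are inequivalent and $y$ is full on $X'$. Apply \eqref{eq:cap} with $v=e_X-e_{X'}$ in the first case and $v=e_X+e_{X'}$ in the second. This gives
\begin{equation}\label{eq:conflict}
\sum_{y\text{ conflicts with }(X,X')}\frac1{D_y}\le3.
\end{equation}

For $y\in U$, let $t(y)$ be the index with $y\in U_{t(y)}$. For $y\in W$, let $t(y)\in\{0,\dots,p\}$ minimize $|(N(y)\cap U)\triangle U_t|$. In both cases put $\mathrm{cost}(y)=|(N(y)\cap U)\triangle U_{t(y)}|$.

\textbf{Claim 1:} $\sum_{y\in U}\mathrm{cost}(y)\lesssim S^{3/2}$.

For $y\in X$, \eqref{eq:FE} shows that $\mathrm{cost}(y)$ is at most $20r_y$ plus the total size of the cores $X'$ such that $y$ conflicts with $(X,X')$. By \eqref{eq:conflict}, at most $3\Lambda_X$ vertices of $X$ conflict with a given pair $(X,X')$. The sum is therefore at most $20\sum_yr_y+3n\sum_X\Lambda_X\lesssim S^{3/2}$.

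\textbf{Claim 2:} $\sum_{y\in W}\mathrm{cost}(y)\lesssim S^{3/2}$.

We may assume $p\ge1$. Let $I_y$ be the sum of $|X||X'|$ over the pairs with which $y$ conflicts. By \eqref{eq:conflict}, $\sum_yI_y/D_y\le3n^2$. Cauchy--Schwarz then gives $\sum_y\sqrt{I_y}\le n\sqrt{3S}$.

Fix $y$, and write $a_t=|F_y\cap U_t|$, $b_t=|E_y\cap U_t|$ and $a=\sum_ta_t$. Then
$$I_y=a^2-\sum_ta_t^2+\sum_ta_tb_t.$$
For an index $t$ maximizing $a_t$, both $(a-a_t)^2$ and $\min\{a_t,b_t\}^2$ are at most $I_y$. Compare $F_y$ with $U_0$ if $a_t\le b_t$, and with $U_t$ otherwise. By \eqref{eq:FE}, we get $\mathrm{cost}(y)\le2\sqrt{I_y}+20r_y$. The claim follows from \eqref{eq:r}.

For each $t\ge1$, let $W_t=\{y\in W:t(y)=t\}$ and make $U_t\cup W_t$ a clique component. Isolate the remaining vertices. The two claims bound the number of changed pairs that meet $U$. Inside $W$ we change at most $e(W)+\sum_{t\ge1}|W_t|^2$ pairs.

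Each $y\in W_t$ has at least $|U_t|/2$ neighbors in $U_t$, because $U_t$ is at least as good a choice as $U_0$. Also $D(U_t)\le|U_t|^2$ by \eqref{eq:cube}. Cauchy--Schwarz for the form $M$ gives
$$\tfrac14|W_t|^2|U_t|^2\le(\one_{W_t}^\top M\one_{U_t})^2\le\big(2e(W_t)+D(W_t)\big)\cdot2|U_t|^2.$$
Hence $\sum_{t\ge1}|W_t|^2\lesssim e(W)+S$, which completes the proof.
\end{proof}

\section{Theorem~\ref{thm:surplus}: Passing to the surplus}\label{sec:surplus}

Isolated vertices affect neither $\surp(G)$ nor $\ed(G)$, so we assume that there are none. Write $s=\surp(G)$. A theorem of Erd\H os, Gy\'arf\'as and Kohayakawa \cite{EGK} gives $s\ge n/6$ for such graphs.

The usual semidefinite relaxation of the surplus loses a logarithm. Janzer, Tomon and Yip \cite{JTY} avoid this loss by passing to induced subgraphs, and Xu and Zhou \cite{XZ} by carrying an error matrix. We avoid it by slightly increasing the edge weights.

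\begin{lemma}\label{lem:models}
The graph $G$ has a $0$-model with trace $O(s\log n)$. For each $\delta\in(0,1]$, it has a $\delta$-model with trace $O(s/\sqrt\delta)$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the set of positive semidefinite matrices with unit diagonal. For a symmetric matrix $Z$ with zero diagonal, semidefinite duality gives
$$\max_{X\in\mathcal E}\ip{-Z}X=\min\{\tr D:D\text{ diagonal},\ Z+D\succeq0\}.$$
Replacing $D$ by $D+I$ makes $Z+D$ positive definite with diagonal entries at least $1$, and adds $n\le6s$ to the trace. Charikar and Wirth \cite{CW} proved that the left side is at most $O(\log n)\max_{x\in\{\pm1\}^n}(-x^\top Zx)$. For $Z=A$ the last maximum is $4s$, which proves the first statement.

For the second, let $t=\sqrt\delta$ and $X\in\mathcal E$. Random hyperplane rounding \cite{GW} of $tX+(1-t)I$ gives
$$s\ge-\frac1\pi\sum_{ij\in E}\arcsin(tX_{ij}).$$
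We have $\arcsin y\le y$ on $[-1,0]$, and $\arcsin y\le y+y^3\le(1+\delta)y$ on $[0,t]$. Let $Z$ range over the weighted adjacency matrices of $G$ with edge weights in $[1,1+\delta]$. Then $\min_Z\ip{-Z}X\le2\pi s/t$ for every $X\in\mathcal E$. By the minimax theorem, a single $Z$ satisfies this bound for all $X\in\mathcal E$. Apply duality to this $Z$.
\end{proof}

Vertices with a large diagonal entry are handled as follows. Let $M$ be a $\delta$-model with $\delta\le1$, and put $\Lambda=(\tr M)^{1/5}$. For $W\subseteq V$, let $W'=\{i\in W:M_{ii}\le\Lambda\}$. Then $|W\setminus W'|\le(\tr M)^{4/5}$. Since
$$2e(W)\le\Big\lVert\sum_{i\in W}u_i\Big\rVert^2\le2\Big\lVert\sum_{i\in W'}u_i\Big\rVert^2+2\Big\lVert\sum_{i\in W\setminus W'}u_i\Big\rVert^2,$$
we obtain
\begin{equation}\label{eq:heavy}
e(W)\le4e(W')+2|W\setminus W'|^2+\tr M\le4e(W')+3(\tr M)^{8/5}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:surplus}]
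By Lemma~\ref{lem:models}, there are a $\delta_0$-model $M$ with $\tr M\lesssim s$ and a $0$-model $A+D$ with trace $S\lesssim s\log(6s)$. Adding the diagonal of $M$ to $D$, we may assume $D_i\ge M_{ii}$ for all $i$. Let $W$ be given by Lemma~\ref{lem:remove}. Its subset $W'$ contains no core, so Lemma~\ref{lem:corefree} gives $e(W')\lesssim(\tr M)^{8/5}+S^{3/2}$. By \eqref{eq:heavy},
$$\ed(G)\lesssim e(W)+S^{3/2}\lesssim s^{8/5}+(s\log(6s))^{3/2}\lesssim s^{8/5}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}(2)]
Let $\delta=\delta(\beta)$, and take a $\delta$-model $M$ with $\tr M=O_\beta(s)$. Use \eqref{eq:heavy} with $W=V$. If $s\le cm^{5/8}$ and $c$ is small in terms of $\beta$, then
$$e(W')\ge m/8\ge\delta^{-2}\Lambda^3\tr M.$$
Lemma~\ref{lem:lines}, applied to $G[W']$, gives a set of density at least $1-\beta$ with at least $m/(64\tr M)$ vertices.
\end{proof}

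\section{Regular graphs and sharpness}\label{sec:examples}

The deduction of Corollary~\ref{cor:AB} is a balancing argument. Similar ones appear in \cite{JTY,XZ}, but here we may lose only a constant factor.

\begin{proof}[Proof of Corollary~\ref{cor:AB}]
The complement $\overline G$ is regular, say of degree $k-1$, and has least eigenvalue $-1-\lambda_2$. Let $h=\ed(\overline G)$. By Theorem~\ref{thm:main}, it suffices to turn $\overline G$ into the complement of a Tur\'an graph with $O(h)$ changes. If $h\ge nk/16$, delete all edges.

Otherwise, make $h$ changes to obtain cliques of sizes $c_j$. Comparing degrees gives $\sum_jc_j|c_j-k|\le2h$. Let $c_1,\dots,c_r$ be the sizes that are at least $k/2$. The other cliques contain at most $4h/k$ vertices in total, and $\sum_{j\le r}|c_j-k|\le4h/k$. Hence $|n-rk|\le8h/k\le n/2$, so $r\ge1$ and $n/r\le2k$.

Let $n_1,\dots,n_r\le2k$ be the part sizes of a balanced partition of $n$. They all lie on the same side of the integer $k$, so $\sum_j|n_j-k|=|n-rk|$. Thus $\sum_{j\le r}|c_j-n_j|\le12h/k$. Dissolve the small cliques, remove $(c_j-n_j)_+$ vertices from the $j$th large clique, and redistribute these vertices to reach the sizes $n_j$. We move $O(h/k)$ vertices. Additions, and deletions in cliques of size at most $2k$, cost $O(k)$ per moved vertex. Deletions in a clique with $c_j>2k$ cost at most $c_j^2\le2c_j|c_j-k|$. The total is $O(h)$.
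\end{proof}

We finish by checking the sharpness claims on two standard families. Let $J$ be the all-ones matrix. A partition into cliques is described by a matrix $Z\succeq0$ with all-ones blocks and trace $n$. The number of changes needed to reach it is $\frac12(\norm{A-Z}^2-n)$, and
\begin{equation}\label{eq:dist}
\norm{A-Z}^2=\ip AJ-2\ip{A-J/2}Z\ge\ip AJ-2n\lambda_{\max}(A-J/2).
\end{equation}

\textbf{Kerdock graphs.} These are a variant of de Caen's construction \cite{deCaen}. For $q$ a power of $4$, there are $q/2$ orthonormal bases of $\RR^q$ such that vectors from different bases have inner product $\pm q^{-1/2}$ \cite{CCKS}. Scale these $N=q^2/2$ vectors by $q^{1/4}$, call them $p_i$, and let $P$ be their Gram matrix. Join distinct $i,j$ when $P_{ij}\ge0$. If $J'$ is the block matrix with an all-ones block for each basis, then
$$A=\tfrac12(J+J'+P)-(1+\sqrt q/2)I.$$
Thus $\lambda=O(N^{1/4})$, and the surplus is $O(N^{5/4})$. The operator norm of $P$ is $q^{3/2}/2$, so that of $A-J/2$ is $O(N^{3/4})$. By \eqref{eq:dist}, the edit distance is $(1/4-o(1))N^2$. As $N$ runs through a geometric progression, Theorem~\ref{thm:surplus} is sharp at every order of magnitude.

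Taking $\lfloor n/N\rfloor$ disjoint copies and some isolated vertices, with $N=\Theta(\epsilon n)$, gives an $\epsilon$-far graph with $\lambda=O((\epsilon n)^{1/4})$. This works for every $\epsilon$ between $1/n$ and a small constant.

The Kerdock graph has $\lambda=O(d^{1/4})$ and $d/\lambda=\Omega(q^{3/2})$, but every set $C$ of density at least $0.9$ has size $O(q)$. Indeed, if $|C|\ge2q$, then $\one_C^\top P\one_C\ge|C|^2/4$. So some unit vector $f$ has $\sum_{i\in C}\ip f{p_i}\ge|C|/2$, and hence $\sum_i\ip f{p_i}^4\ge|C|/16$. The matrices $p_ip_i^\top-q^{-1/2}I$ have Gram matrix $qI-J'\preceq qI$, which gives $\sum_i\ip f{p_i}^4\le2q+2N/q=3q$. Thus $|C|\le48q$, and the exponent $1/4$ in Theorem~\ref{thm:dense}(1) cannot be increased.

\textbf{Nets.} Let $p$ be a prime and $\lambda$ an integer with $3\le\lambda\le p/2$. Fix $\lambda$ directions in $\mathbb F_p^2$, and join two points if they span a line in one of these directions. This graph has $n=p^2$ vertices and degree $d=\lambda(p-1)$. Its other eigenvalues are $p-\lambda$ and $-\lambda$, so $A-J/2\preceq pI$. By \eqref{eq:dist}, $\ed(G)=\Omega(\lambda n^{3/2})$. The same matrix inequality shows that sets of density at least $0.9$ have size $O(p)=O(d/\lambda)$. This proves the remaining sharpness claims.

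\end{document}
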